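\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\<{\langle}
\def\>{\rangle}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}

\begin{document}

\title{Exponential mixing and uniform-in-time eddy viscosity for 2D Euler and Navier--Stokes equations by Ornstein--Uhlenbeck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 2D vorticity equation advected by a smooth, small-scale Ornstein--Uhlenbeck flow. Liu and Luo showed that, for fixed positive viscosity and on bounded time intervals, its solution is close to that of the Navier--Stokes equations with an additional eddy viscosity. We prove such an estimate for all times, with an exponential weight of almost the decay rate of the limit equation. The constants do not depend on the viscosity, which may vanish if the vorticity is bounded, and the order in the length scale of the flow is optimal. In particular, a fixed smooth random flow mixes solutions of the 2D Euler equations exponentially fast, and dissipates the enstrophy of viscous solutions in logarithmic time.
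\end{abstract}

\section{Introduction}

This paper concerns the long time behaviour, on the torus $\T^2=\R^2/\Z^2$, of the vorticity equation
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_t\xi+u\cdot\nabla\xi+\bm b\cdot\nabla\xi=\kappa\Delta\xi,\\
&u=K*\xi,\qquad \xi|_{t=0}=\xi_0 .
\end{aligned}\right.
\end{equation}
The vorticity $\xi$ has zero mean, $K*\xi=-\nabla^\perp(-\Delta)^{-1}\xi$ with $\nabla^\perp=(\partial_2,-\partial_1)$, and $\bm b$ is a random divergence free field representing unresolved small scales. We allow $\kappa=0$, so the Euler equations are included. The question is whether $\bm b$ acts as an eddy viscosity, and for how long.

When $\bm b$ is white in time, eddy viscosity arises through the scaling limit of Galeati \cite{Gal}. Flandoli, Galeati and Luo \cite{FGL1,FGL2} carried this out for the 2D Euler and Navier--Stokes equations, with rates, on bounded time intervals. Exponential mixing for all times is known for passive scalars in many random flows, see \cite{BBPS1,BBPS2,BFPS,CZDG,GY,LTZ}. Less is known for active scalars. Luo, Tang and Zhao \cite{LTZ} treated a regularized Euler equation with a rough noise, by Girsanov's theorem. For rough Kraichnan noise, Luo and Tang \cite{LT} proved anomalous dissipation, with exponential decay for small data, and scaling limits in strong norms on bounded time intervals; see also \cite{GLP}. A smooth flow cannot act in this way, since it conserves the enstrophy when $\kappa=0$. Agresti, Cooperman and Flynn \cite{ACF} proved exponential mixing for a weakly active scalar in a hyperviscous Boussinesq-type system, and pointed out that inviscid models lie beyond their perturbation theory.

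Flows with a positive correlation time are more realistic. Pappalettera \cite{Pap} obtained finite time mixing of a passive scalar by an Ornstein--Uhlenbeck flow, and Liu and Luo \cite{LL} extended this to \eqref{eq} with $\kappa>0$. Debussche and Hofmanov\'a \cite{DH} studied a related model in velocity form, with fixed viscosity and on bounded time intervals. They proved convergence whenever the correlation time is much smaller than the square of the correlation length, and identified the fluctuations under a slightly stronger condition.

We use the flow of \cite{LL}, written in a real basis. Split $\Z_0^2=\Z^2\setminus\{0\}$ into disjoint sets $\Z^2_+$ and $\Z^2_-=-\Z^2_+$. Put $\sigma_k=\sqrt2\,\frac{k^\perp}{|k|}\cos(2\pi k\cdot x)$ for $k\in\Z_+^2$ and $\sigma_k=\sqrt2\,\frac{k^\perp}{|k|}\sin(2\pi k\cdot x)$ for $k\in\Z_-^2$. Then
\[
\bm b(t,x)=\sum_{k\in\Z_0^2}b_k(x)\,\eta^k_t,\qquad b_k=2\sqrt\nu\,\theta_k\sigma_k,\qquad d\eta^k=-\alpha\eta^k\,dt+\alpha\,dW^k,
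\]
where $\nu,\alpha>0$, the $W^k$ are independent Brownian motions, and the $\eta^k$ are independent and stationary. The coefficients $\theta=\theta^N$ are taken from a sequence with the following property.

\medskip
\noindent\textbf{(H)} \emph{Each $\theta^N$ is a real radial function of $k\in\Z_0^2$, vanishes for $|k|>N$, and has $\|\theta^N\|_{\ell^2}=1$. As $N\to\infty$, the measures $\mu_N=\sum_k(\theta^N_k)^2\delta_{k/N}$ converge weakly to a rotation invariant measure $\mu$ with $\mu(\{0\})=0$.}
\medskip

\noindent By convergence of Riemann sums, (H) holds for both families in \cite[Examples 2.7 and 2.8]{LL}, namely
\begin{equation}\label{examples}
\theta_k\propto|k|^{-a}\mathbf 1_{\{1\le|k|\le N\}}\quad(0<a<1),\qquad\quad \theta_k\propto|k|^{-a}\mathbf 1_{\{N/2\le|k|\le N\}}\quad(a>0).
\end{equation}
The limit equation is
\begin{equation}\label{limit}
\partial_t\bar\xi+\bar u\cdot\nabla\bar\xi=(\kappa+\nu)\Delta\bar\xi,\qquad \bar u=K*\bar\xi,\qquad \bar\xi|_{t=0}=\xi_0 ,
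\end{equation}
and its slowest modes decay at the rate $\lambda_*=4\pi^2(\kappa+\nu)$.

We need some notation. For $f$ of zero mean, $\|f\|_{H^r}^2=\sum_{k\ne0}|2\pi k|^{2r}|\hat f_k|^2$. We write $\|\cdot\|$ and $\<\cdot,\cdot\>$ for the norm and the inner product of $L^2$. The two small quantities in our estimates are
\[
\|\theta\|_{-1}=\Big(\sum_k\frac{\theta_k^2}{|k|^2}\Big)^{1/2}\ge\frac1N,\qquad\quad \tau=\frac{\nu N^2\log^2N}{\alpha}.
\]
Under (H) we have $\|\theta^N\|_{-1}\to0$. For the families \eqref{examples}, $\|\theta\|_{-1}$ is comparable to $\|\theta\|_{\ell^\infty}$, and is of order $N^{a-1}$ and $N^{-1}$ respectively. Given $\delta\in(0,1)$, we consider parameters such that
\begin{equation}\label{par}
N\ge\delta^{-2},\qquad \tau\le\delta,\qquad 0\le\kappa\le\nu,
\end{equation}
and deterministic initial data such that
\begin{equation}\label{data}
\|\xi_0\|\le\frac{\delta\nu N}{\sqrt{\log N}},\qquad\quad \min\big\{\|\xi_0\|_{L^\infty},\,\kappa^{-1}\|\xi_0\|^2\big\}\le\delta^2\nu N^2 .
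\end{equation}
If $\kappa=0$, the minimum means $\|\xi_0\|_{L^\infty}$. Condition \eqref{data} is not a restriction to small data. For any $\nu,R>0$ and all large $N$, it holds for all $\|\xi_0\|_{L^\infty}\le R$ and all $\kappa$. For fixed $\kappa>0$ and all large $N$, it holds for all $\|\xi_0\|\le R$.

Our first result compares \eqref{eq} with \eqref{limit} for all times.

\begin{theorem}\label{thm1}
Assume {\rm(H)}, let $\vartheta\in(0,1]$ and $\eps\in(0,1)$, and put $\lambda=(1-\eps)\lambda_*$. There are $\delta\in(0,1)$ and $C>0$, depending only on $\vartheta$, $\eps$ and the sequence $(\theta^N)$, such that under \eqref{par} and \eqref{data},
\begin{equation}\label{main}
\E\Big[\sup_{t\ge0}e^{2\lambda t}\|\xi_t-\bar\xi_t\|_{H^{-\vartheta}}^2\Big]\le C\|\xi_0\|^2\exp\Big(\frac{C\|\xi_0\|^2}{\nu^2}\Big)\Big(\|\theta\|_{-1}+\frac{\nu N^2\log^2N}{\alpha}\Big)^{2\vartheta}.
\end{equation}
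\end{theorem}

For comparison, \cite[Theorem 1.1]{LL} bounds $\E\sup_{t\le T}\|\xi_t-\bar\xi_t\|_{H^{-\vartheta}}$ by a multiple of $(\nu^{1+\gamma/2}\alpha^{-\epsilon}+\nu^{1/2}\|\theta\|_{\ell^\infty})^\zeta$, with small exponents $\epsilon,\zeta$ and for $\alpha$ above an unspecified threshold. The constant there diverges both as $T\to\infty$ and as $\kappa\to0$. In \eqref{main} the error decays exponentially, the Euler equations are covered, and the exponents are explicit. The condition on $\alpha$ is within a factor $\log^2N$ of the scaling $\alpha\sim N^2$, which is the critical one in \cite{DH}. For the second family in \eqref{examples} and $\alpha\ge\nu N^3\log^2N$, the right-hand side of \eqref{main} is of order $N^{-2\vartheta}$. Proposition \ref{sharp} shows that this order cannot be improved.

The second result gives exponential mixing and enhanced dissipation.

\begin{theorem}\label{thm2}
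In the setting of Theorem \ref{thm1}, the constants $\delta$ and $C$ can be chosen so that the following holds under \eqref{par}.
\begin{itemize}
\item[\rm(i)] If $\xi_0$ satisfies \eqref{data}, then
\[
\E\Big[\sup_{t\ge0}e^{2\lambda t}\|\xi_t\|_{H^{-\vartheta}}^2\Big]\le C\|\xi_0\|^2 .
\]
\item[\rm(ii)] If $\kappa>0$, then for every $\xi_0\in L^2$,
\[
\E\Big[\sup_{t\ge0}e^{2\lambda t}\|\xi_t\|^2\Big]\le Ce^{2\lambda t_0}\Big(1+\frac{\nu}{\kappa N^2}\Big)^{\vartheta}\|\xi_0\|^2 .
\]
Here $t_0=0$ if \eqref{data} holds. Otherwise $t_0$ is the first time at which $e^{-4\pi^2\kappa t}\|\xi_0\|\le\delta N\min\{\nu/\sqrt{\log N},\sqrt{\kappa\nu}\}$.
\end{itemize}
\end{theorem}

Taking $\kappa=0$ in (i), we see that a flow with finitely many Fourier modes mixes Yudovich solutions of the Euler equations exponentially fast, almost surely. With $\vartheta=1$ this is exponential decay of the kinetic energy. To our knowledge, such a result was not available for any spatially smooth transport noise, white or coloured. In \cite[Theorem 1.2]{LL} the flow is chosen after $\kappa$ and a bound on $\|\xi_0\|$. In (ii) one flow gives the rate $\lambda$ for all $\kappa\in(0,\nu]$ and all $L^2$ data. For data satisfying \eqref{data}, the dissipation time is $O(|\log\kappa|)$, the order which is optimal for passive scalars \cite{Seis}. Since $\|\xi_t\|\le\|\xi_0\|$, part (ii) also shows that $\sup_te^{2\lambda t/p}\|\xi_t\|$ has a finite $p$-th moment for every $p\ge2$.

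Our results have some limitations. Hypothesis (H) is narrower than that of \cite{LL}, where any finitely supported radial $\theta$ is allowed. Uniformity in $\kappa$ requires bounded vorticity. We do not prove that the term $\tau$ in \eqref{main} is optimal.

We now comment on the method. The proofs in \cite{Pap,LL} discretize time and control $\xi$ through its $L^2$ bound. Instead, we construct a Lyapunov functional from a norm $\|\cdot\|_m$ which behaves like the $L^2$ norm at frequencies below $N$, and like an $H^{-s}$ norm above $N$. There are three main points.

First, the averaged action of $\bm b$ on a radial Fourier weight is asymptotically a spherical mean in \emph{four} dimensions. A weight that is superharmonic in $\R^4$ is therefore dissipated at every frequency. Second, the nonlinearity can be absorbed by this dissipation, although $u$ is not Lipschitz, because the $L^\infty$ norm can always be placed on a factor of highest frequency. Third, the dissipation controls $\nu\int\|\nabla\xi\|^2dt$ for the frequencies below $N$, even when $\kappa=0$. This replaces the viscous energy inequality and leads to the sharp rate.

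Several ingredients come from earlier work. Negative Sobolev norms serve as Lyapunov functionals for transport noise in \cite{CM,CZDG,GGM}, and pseudo-differential versions appear in \cite{BFPS}. The correctors follow the perturbed test function method \cite{PSV}, used for fluids in \cite{DP,DH}; correctors containing the Laplacian and a cut-off at the correlation scale are both found in \cite{DH}. Exponential weights in the driving velocity are used in \cite{BBPS1,BBPS2}. The bound on the nonlinearity is a variant of the classical Littlewood--Paley commutator estimates \cite{BCD}.

Section 2 constructs the weight and collects facts about $\bm b$. Section 3 states the drift estimate, Proposition \ref{drift}, and derives its consequences. The theorems and their sharpness are proved in Section 4, and Proposition \ref{drift} in Section 5.

\section{Preparations}

It suffices to prove the theorems with
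\[
\eps\in(0,\tfrac1{12}),\qquad \lambda=(1-6\eps)\lambda_*,
\]
and we use this notation from now on. Condition \eqref{par} is always assumed, and $\delta$ will be decreased finitely many times. The constants $c,C$ and those implicit in $\lesssim$ and $\simeq$ depend only on $\vartheta,\eps$ and $(\theta^N)$, unless indicated. In particular, they do not depend on $\delta$.

The field $\bm b$ is smooth in $x$ and continuous in $t$, so the classical theory (see e.g.\ \cite{MB}) applies to \eqref{eq} path by path. There is a unique adapted solution if $\kappa>0$ and $\xi_0\in L^2$, or if $\kappa=0$ and $\xi_0\in L^\infty$. Its $L^2$ and $L^\infty$ norms do not increase, so \eqref{data} holds for $\xi_t$ if it holds for $\xi_0$. Smooth data give solutions that are smooth in $x$ and $C^1$ in $t$. Mollifying $\xi_0$ preserves \eqref{data}, and the corresponding solutions of \eqref{eq} and \eqref{limit} converge in $H^{-1}$ at each time. By lower semicontinuity and Fatou's lemma, \emph{we may assume that $\xi_0$ is smooth}.

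The energy identity for \eqref{limit} and Poincar\'e's inequality give
\begin{equation}\label{barenergy}
\sup_{t\ge0}e^{2\lambda t}\|\bar\xi_t\|^2+\nu\int_0^\infty e^{2\lambda t}\|\nabla\bar\xi_t\|^2\,dt\lesssim\|\xi_0\|^2 .
\end{equation}

For a smooth divergence free field $v$ and an operator $B$, we write
\[
L_v=v\cdot\nabla,\qquad D_vB=L_vB-BL_v,\qquad L_k=L_{b_k},\qquad D_k=D_{b_k}.
\]
The operator $L_v$ is skew-symmetric. If $B$ is symmetric, then so is $D_vB$, and
\begin{equation}\label{comm}
\<(D_vB)f,f\>=-2\<Bf,L_vf\>.
\end{equation}
Since $\theta$ is radial,
\begin{equation}\label{cov}
\sum_kb_k(x)\otimes b_k(x)=2\nu\,\mathrm{Id},\qquad \frac12\sum_kL_k^2=\nu\Delta,\qquad \|b_k\|_{L^\infty}^2=8\nu\theta_k^2 .
\end{equation}
We regard $\bm b$ as a linear function of $\eta=(\eta^k)_{|k|\le N}$. The generator of $\eta$ is
\[
\cL=\sum_k\Big(-\alpha\eta^k\partial_{\eta^k}+\frac{\alpha^2}2\partial_{\eta^k}^2\Big).
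\]

The first lemma provides the Fourier weight. Put $s=\min\{\vartheta,\frac12\}$ and, for $\ell\in(0,1)$,
\[
g(z)=\big(1+|z|^2/\ell^2\big)^{-s},\qquad m(k)=g(k/N),
\]
\begin{equation}\label{gamma}
\gamma(k)=8\pi^2\nu\sum_l\theta_l^2\,\frac{(k\cdot l^\perp)^2}{|l|^2}\big(2m(k)-m(k+l)-m(k-l)\big).
\end{equation}

\begin{lemma}\label{weight}
There is $\ell\in(0,1)$ such that, for all large $N$ and all $k\in\Z_0^2$,
\[
\gamma(k)\simeq\nu\,(|k|\wedge N)^2\,m(k),\qquad\quad \gamma(k)\ge8\pi^2\nu(1-\eps)\,m(k).
\]
\end{lemma}

\begin{proof}
As $\mu(\{0\})=0$, we can fix $\ell$ so that $\int g\,d\mu\le\eps/2$. For $z\ne0$ and $|y|\le1$, let $\phi$ be the angle between $z$ and $y$, and set
\[
H_z(y)=\sin^2\!\phi\;\big(2g(z)-g(z+y)-g(z-y)\big),\qquad H_z(0)=0 .
\]
Let $\Gamma_N(z)=\int H_z\,d\mu_N$ and $\Gamma(z)=\int H_z\,d\mu$. Then $\gamma(k)=8\pi^2\nu|k|^2\,\Gamma_N(k/N)$. Put $\tilde g(z)=g(z)/(1+|z|^2)$, and note that $\tilde g(z+y)\simeq\tilde g(z)$ for $|y|\le1$.

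The mean of $H_z$ over the circle $|y|=r$ is
\begin{equation}\label{4d}
g(z)-\frac2\pi\int_0^\pi g\Big(\sqrt{|z|^2+r^2+2|z|r\cos\phi}\,\Big)\sin^2\!\phi\,d\phi ,
\end{equation}
where $g$ is viewed as a function of the radius. Now $\frac2\pi\sin^2\!\phi\,d\phi$ is the law of the polar angle on the unit sphere of $\R^4$. If we regard $g$ as a radial function on $\R^4$, then \eqref{4d} is $g(z)$ minus the mean of $g$ over the sphere of centre $z$ and radius $r$. With $t=|z|/\ell$ we have
\[
-\Delta_{\R^4}\,g=\frac{4s}{\ell^2}\,\frac{2+(1-s)t^2}{(1+t^2)^{s+2}}\simeq\tilde g(z).
\]
The $r$-derivative of a spherical mean in $\R^4$ is $r/4$ times the mean of the Laplacian over the ball. Hence \eqref{4d} is comparable to $r^2\tilde g(z)$ for $r\le1$. Since $\mu$ is rotation invariant, it follows that
\[
\Gamma(z)\simeq\tilde g(z),\qquad \lim_{z\to0}\Gamma(z)=1-\int g\,d\mu\ge1-\frac\eps2 .
\]

Next, $|\nabla^2g|\lesssim\tilde g$. So the second difference in $H_z$ is $O(|y|^2\tilde g(z))$ and its $y$-gradient is $O(|y|\tilde g(z))$. Also $|\nabla_y\sin^2\phi|\le1/|y|$. The functions $H_z/\tilde g(z)$, $z\neq0$, are therefore uniformly bounded and uniformly Lipschitz on the unit disc. Weak convergence is uniform on such a family, so
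\[
\sup_{z\ne0}|\Gamma_N(z)-\Gamma(z)|/\tilde g(z)\to0 .
\]
Thus $\Gamma_N\simeq\tilde g$ for large $N$, which is the first claim. Moreover, there is $z_0\in(0,1)$ such that $\Gamma_N(z)\ge(1-\eps)g(z)$ for $0<|z|\le z_0$ and large $N$. This gives the second claim for $1\le|k|\le z_0N$. For $|k|>z_0N$ and large $N$, it follows from the first claim.
\end{proof}

We fix this $\ell$. Let $A$ be the Fourier multiplier with symbol $m$, and define
\[
\|f\|_m^2=\sum_km(k)|\hat f_k|^2,\qquad\quad \|f\|_*^2=\sum_k\Big(\frac{|k|}N\wedge1\Big)^2m(k)|\hat f_k|^2 .
\]
Let $P_r$ be the projection onto the frequencies $|k|\le r$, and $P=P_N$. We have $m(k)\simeq\min\{1,N/|k|\}^{2s}$. Hence, for $f$ of zero mean and each fixed $a\ge1$,
\begin{equation}\label{norms}
\begin{gathered}
\|f\|_*\le\|f\|_m\le\|f\|,\qquad \|f\|_{H^{-s}}\lesssim\|f\|_m,\\
\|P_{aN}f\|\lesssim_a\|f\|_m,\qquad \|\nabla P_{aN}f\|\lesssim_aN\|f\|_* .
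\end{gathered}
\end{equation}
For $u=K*\xi$ we have, using the Cauchy--Schwarz inequality for the first bound,
\begin{equation}\label{usplit}
\|Pu\|_{L^\infty}\lesssim\sqrt{\log N}\,\|\xi\|,\qquad \|(I-P)u\|\lesssim N^{-1}\|\xi\|_* .
\end{equation}
Bernstein's inequalities will be used freely.

The next lemma deals with large values of $\bm b$. Define
\[
q=N\sqrt{\nu/\alpha},\qquad h=q+\frac{N\|\bm b\|_{L^\infty}}\alpha,\qquad \bar h=q\sqrt{\log N},
\]
\[
J=\int_{\T^2}\exp\Big(\frac{|\bm b(x)|^2}{4\alpha\nu}\Big)dx\ge1,\qquad \psi=\frac{\eps\nu}{100\,\alpha}\,J .
\]
The number $\bar h$ is the typical size of $h$. Note that $\bar h^2\log N=\tau$, $\bar h^4=q^2\tau$ and $q\le\bar h\le\sqrt\delta$.

\begin{lemma}\label{tail}
We have $\E\psi\le\nu/\alpha$, $\ \cL\psi\le\alpha\psi(1-\log J)$, and
\begin{equation}\label{hJ}
h^2\lesssim q^2(\log J+\log N).
\end{equation}
Moreover, for every $p\ge1$,
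\begin{equation}\label{hp}
h^p\lesssim_p\bar h^p\,(1+\psi/q^2),\qquad\quad h^p\lesssim_p\delta^{1/4}(1+\psi).
\end{equation}
\end{lemma}

\begin{proof}
Let $G(y)=\exp(|y|^2/(4\alpha\nu))$. By \eqref{cov}, $\bm b(x)$ has law $\mathcal N(0,\alpha\nu\,\mathrm{Id})$, so $\E J=2$. Again by \eqref{cov},
\[
\cL\,G(\bm b(x))=\big(-\alpha y\cdot\nabla G+\alpha^2\nu\Delta G\big)(\bm b(x))=\alpha\,\big(G-G\log G\big)(\bm b(x)).
\]
Integrating in $x$ and applying Jensen's inequality, we get $\cL J\le\alpha J(1-\log J)$.

Since $\|\nabla\bm b\|_{L^\infty}\lesssim N\|\bm b\|_{L^\infty}$, we have $|\bm b|\ge\frac12\|\bm b\|_{L^\infty}$ on a disc of radius $c/N$. Hence $J\gtrsim N^{-2}\exp(\|\bm b\|_{L^\infty}^2/(16\alpha\nu))$, which gives \eqref{hJ}. It follows that
\[
h^2\lesssim\bar h^2\big(1+\log(1+J/N^2)\big).
\]
As $J/N^2\simeq\psi/q^2$, this proves the first bound in \eqref{hp}. For $p\ge4$ the second bound follows from the first, because $\bar h^p/q^2\le\tau\le\delta$. For $1\le p<4$, raise the resulting inequality $h^4\lesssim\delta(1+\psi)$ to the power $p/4$.
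\end{proof}

We end this section with the algebra of the correctors. Given linear maps $X_k$, $|k|\le N$, on a vector space, put $X=\sum_k\eta^kX_k$ and
\begin{equation}\label{T}
\begin{gathered}
S=\sum_k\big(X_k^2X+X_kXX_k+XX_k^2\big),\qquad T_3=\frac{X^3}{6\alpha^3}+\frac{S}{6\alpha^2},\\
T=I+\frac X\alpha+\frac{X^2}{2\alpha^2}+T_3 .
\end{gathered}
\end{equation}

\begin{lemma}\label{algebra}
$\cL T+TX=\frac12\sum_kX_k^2+T_3X$ and $\cL T+XT=\frac12\sum_kX_k^2+XT_3$.
\end{lemma}

\begin{proof}
Direct computation gives $\cL X=-\alpha X$, $\cL X^2=-2\alpha X^2+\alpha^2\sum_kX_k^2$, $\cL X^3=-3\alpha X^3+\alpha^2S$ and $\cL S=-\alpha S$. Therefore
\[
\cL T=\frac12\sum_kX_k^2-X-\frac{X^2}\alpha-\frac{X^3}{2\alpha^2},
\]
and both identities follow.
\end{proof}

We shall take $X_k=-L_k$ or $X_k=D_k$. Let $\cV_N$ be the space of real divergence free fields with frequencies $|k|\le N$. A \emph{word} of length $n$ is a product $L_{v_1}\cdots L_{v_n}$ or $D_{v_1}\cdots D_{v_n}$ with $v_i\in\cV_N$. Its \emph{size} is $\prod_iN\|v_i\|_{L^\infty}$, and the empty word has size $1$. The size of a linear combination of words is the sum of their sizes, weighted by the absolute values of the coefficients.

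A factor $X/\alpha$ contributes at most $h$ to the size. By \eqref{cov}, a summed pair $\alpha^{-1}\sum_kX_k\cdots X_k$ contributes $8q^2\le8h^2$. Consequently,
\begin{equation}\label{sizes}
T-I\ \text{ has size }\lesssim h+h^3,\qquad T_3X\text{ and }XT_3\ \text{ have size }\lesssim\alpha h^4 .
\end{equation}

\section{Useful Estimates}

We begin with the action of words on low frequencies.

\begin{lemma}\label{words}
Let $\mathsf W$ be a linear combination of words $L_{v_1}\cdots L_{v_n}$ with $1\le n\le5$, of size $\sigma$. Then
\[
\|P\mathsf Wf\|\lesssim\sigma\|f\|_*,\qquad \|P\mathsf Wf\|_{H^{-1}}\lesssim\sigma N^{-1}\|P_{6N}f\| .
\]
If all the words have length at least $2$, then also $\|P\mathsf Wf\|_{H^{-1}}\lesssim\sigma N^{-1}\|f\|_*$.
\end{lemma}

\begin{proof}
Each $L_v$ moves frequencies by at most $N$. Hence $P\mathsf Wf=P\mathsf WP_{6N}f$, and all functions that occur have frequencies at most $11N$. On such functions, $\|L_vf\|\lesssim N\|v\|_{L^\infty}\|f\|$. For the $H^{-1}$ bounds, use $\|L_vf\|_{H^{-1}}\le\|v\|_{L^\infty}\|f\|$ for the leftmost factor. For the bounds involving $\|f\|_*$, use $\|L_vP_{6N}f\|\lesssim N\|v\|_{L^\infty}\|f\|_*$ for the rightmost factor; this follows from \eqref{norms}.
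\end{proof}

We now define the Lyapunov functional. Take $X_k=D_k$ in \eqref{T}, and let $A^\eta$ be the symmetric operator obtained by applying $T$ to $A$. Set
\[
V_0(\eta,\xi)=\<A^\eta\xi,\xi\>,\qquad\quad V(\eta,\xi)=V_0(\eta,\xi)+\psi\|\xi\|_m^2 .
\]
The generator of the pair $(\eta,\xi)$ acts on such functions by
\[
\cA V=\cL V+\partial_\xi V\big[\kappa\Delta\xi-u\cdot\nabla\xi-\bm b\cdot\nabla\xi\big].
\]
The dissipation will be measured by
\[
\cD_0=\sum_{k\ne0}\gamma(k)|\hat\xi_k|^2+2\kappa\|\nabla\xi\|_m^2,\qquad\quad \cD=\cD_0+\psi\big(\alpha\|\xi\|_m^2+2\kappa\|\nabla\xi\|_m^2\big).
\]
By Lemma \ref{weight}, $\gamma\lesssim\alpha q^2m$, so $\gamma\le\alpha m$ for small $\delta$. Together with the other bounds in that lemma, this gives
\begin{equation}\label{D}
\cD_0\simeq\nu N^2\|\xi\|_*^2+\kappa\|\nabla\xi\|_m^2,\qquad \cD_0\ge2(1-\eps)\lambda_*\|\xi\|_m^2,\qquad \cD\ge(1+\psi)\cD_0 .
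\end{equation}
Since $\nu N^2(1+\psi/q^2)=\nu N^2+\alpha\psi$, we also get from \eqref{hp} that
\begin{equation}\label{hD}
h^p\|\xi\|_*^2\lesssim_p\frac{\bar h^p}{\nu N^2}\,\cD\qquad\text{for $p=0$ and for $p\ge1$}.
\end{equation}

The following deterministic statement is the main technical step. It is proved in Section 5.

\begin{proposition}\label{drift}
If $\delta$ is small enough, then for every $\eta$ and every smooth $\xi$ of zero mean that satisfies \eqref{data},
\begin{gather}
\big|V_0-\|\xi\|_m^2\big|\lesssim\delta^{1/4}(1+\psi)\|\xi\|_m^2,\qquad\quad |\cA V_0+\cD_0|\lesssim\delta^{1/4}\cD,\label{V0}\\
\cA V\le-(1-2\eps)\cD .\label{AV}
\end{gather}
\end{proposition}

A subscript $t$ on $V$, $\cD$ or $h$ means evaluation at $(\eta_t,\xi_t)$.

\begin{lemma}\label{apriori}
If $\delta$ is small enough and $\xi_0$ satisfies \eqref{data}, then
\[
\E\int_0^\infty e^{2\lambda t}\cD_t\,dt+\E\Big[\sup_{t\ge0}e^{2\lambda t}(1+h_t)^6\|\xi_t\|_m^2\Big]\lesssim\|\xi_0\|^2 .
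\]
\end{lemma}

\begin{proof}
By \eqref{V0}, for small $\delta$,
\[
(1-\eps)(1+\psi)\|\xi\|_m^2\le V\le(1+\eps)(1+\psi)\|\xi\|_m^2 .
\]
Let $\lambda'=(1-5\eps)\lambda_*$. By \eqref{D},
\[
2\lambda'V\le\frac{(1-5\eps)(1+\eps)}{1-\eps}\,\cD\le(1-3\eps)\cD .
\]
Thus \eqref{AV} gives $\cA V+2\lambda'V\le-\eps\cD$. By It\^o's formula,
\[
Y_t=e^{2\lambda't}V_t+\eps\int_0^te^{2\lambda'r}\cD_r\,dr
\]
is a continuous nonnegative local supermartingale. We have $\E Y_0\le2(1+\E\psi)\|\xi_0\|^2\lesssim\|\xi_0\|^2$, so $Y$ is a supermartingale. This proves the bound on the integral.

We also have $\P(\sup_tY_t>a)\le\E Y_0/a$ for all $a>0$. With $\beta=\lambda/\lambda'<1$, it follows that $\E\sup_tY_t^\beta\lesssim\|\xi_0\|^{2\beta}$. By \eqref{hp}, $(1+h)^{6/\beta}\lesssim1+\psi$. Since $\|\xi_t\|_m\le\|\xi_0\|$,
\[
e^{2\lambda t}(1+h_t)^6\|\xi_t\|_m^2\lesssim\|\xi_0\|^{2-2\beta}\,Y_t^\beta ,
\]
and the bound on the supremum follows.
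\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm1}}

Write $\rho=\|\theta\|_{-1}+\tau\ge1/N$ and $\zeta=\xi-\bar\xi$. We first estimate $\zeta$ in $H^{-1}$, and then interpolate.

\medskip
\emph{Step 1: the corrected difference.} In this subsection, $T$ and $T_3$ are given by \eqref{T} with $X_k=-L_k$, so that $X=-L_{\bm b}$. Put
\[
\tilde T=T-\frac\kappa{\alpha^2}L_{\bm b}\Delta .
\]
By Lemma \ref{algebra} and \eqref{cov},
\[
\cL\tilde T+\tilde T(\kappa\Delta-L_{\bm b})=(\kappa+\nu)\Delta+R,
\]
where
\[
R=-T_3L_{\bm b}+\kappa\Big(\frac{L_{\bm b}^2}{2\alpha^2}+T_3\Big)\Delta+\frac\kappa{\alpha^2}L_{\bm b}\Delta(L_{\bm b}-\kappa\Delta).
\]
Since $\kappa\le\nu$, the operator $\kappa\Delta=\frac\kappa{2\nu}\sum_kL_k^2$ is a combination of words of length $2$, of size at most $4\alpha h^2$. Counting sizes as in \eqref{sizes}, we find:
\begin{itemize}
\item $\tilde T-I$ consists of words of length $1$ to $3$, and has size $\lesssim h+h^3$;
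\item $R$ consists of words of length $4$ and $5$, and has size $\lesssim\alpha(h^4+h^5)$;
\item $\alpha\partial_{\eta^k}\tilde T+L_k$ consists of words of length $2$ and $3$, and has size $\lesssim N\sqrt\nu\,|\theta_k|(h+h^2)$.
\end{itemize}
Let $\cC=P(\tilde T-I)$ and $w=P(\tilde T\xi-\bar\xi)=P\zeta+\cC\xi$. By It\^o's formula, the finite dimensional process $w$ satisfies
\begin{equation}\label{weq}
dw=\big[(\kappa+\nu)\Delta w-P(u\cdot\nabla\xi-\bar u\cdot\nabla\bar\xi)+E\big]dt+\sum_kG_k\,dW^k ,
\end{equation}
with
\[
E=PR\xi-(\kappa+\nu)\Delta\cC\xi-\cC(u\cdot\nabla\xi),\qquad G_k=\alpha P(\partial_{\eta^k}\tilde T)\xi .
\]

\medskip
\emph{Step 2: the error terms.} Lemma \ref{words} and \eqref{hD} give
\begin{align*}
\|PR\xi\|_{H^{-1}}^2&\lesssim\frac{\alpha^2}{N^2}(h^4+h^5)^2\|\xi\|_*^2\lesssim\frac{\alpha^2\bar h^8}{\nu N^4}\,\cD=\nu\tau^2\cD,\\
\|(\kappa+\nu)\Delta\cC\xi\|_{H^{-2}}^2&\lesssim\nu^2(h+h^3)^2\|\xi\|_*^2\lesssim\nu N^{-2}\cD .
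\end{align*}
For the last term of $E$, split $u=Pu+(I-P)u$. By \eqref{norms} and \eqref{usplit},
\[
\|P_{6N}(u\cdot\nabla\xi)\|\lesssim\|Pu\|_{L^\infty}\|\nabla P_{7N}\xi\|+N^2\|\xi\,(I-P)u\|_{L^1}\lesssim N\sqrt{\log N}\,\|\xi_0\|\,\|\xi\|_* .
\]
Using Lemma \ref{words}, \eqref{hD} and $\bar h^2\log N\le1$, we get
\[
\|\cC(u\cdot\nabla\xi)\|_{H^{-1}}^2\lesssim(h+h^3)^2\log N\,\|\xi_0\|^2\|\xi\|_*^2\lesssim\frac{\|\xi_0\|^2}{\nu N^2}\,\cD .
\]

Next, $b_k=\nabla^\perp\phi_k$ with $\|\phi_k\|_{L^\infty}\lesssim\sqrt\nu\,|\theta_k|/|k|$, and $L_kf=-\dv(\phi_k\nabla^\perp f)$. Since $PL_k\xi=PL_kP_{2N}\xi$, this and Lemma \ref{words} give
\[
\|G_k\|_{H^{-1}}\lesssim\sqrt\nu\,|\theta_k|\Big(\frac N{|k|}+h+h^2\Big)\|\xi\|_* .
\]
Define
\[
F_t=\rho^2\big(1+\nu^{-2}\|\xi_0\|^2\big)\big(\cD_t+\nu\|\nabla\bar\xi_t\|^2\big).
\]
The estimates above and \eqref{hD} show that
\begin{equation}\label{EG}
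\nu^{-1}\|E\|_{H^{-2}}^2+\sum_k\|G_k\|_{H^{-1}}^2\lesssim F .
\end{equation}

\medskip
\emph{Step 3: the nonlinear terms.} Write $\zeta=w+z$, so that
\[
z=(I-P)\xi-(I-P)\bar\xi-\cC\xi .
\]
Let $U=K*w$ and $Z=K*z$. Then $u-\bar u=U+Z$ and $\|\nabla U\|=\|w\|$. The map $K*$ is an isometry from $H^{-1}$ into $L^2$, and it sends $u\cdot\nabla\xi$ to the Leray projection of $u\cdot\nabla u$. Since $\<u\cdot\nabla U,U\>=0$,
\begin{align*}
\<u\cdot\nabla\xi-\bar u\cdot\nabla\bar\xi,w\>_{H^{-1}}&=\<u\cdot\nabla(U+Z)+(U+Z)\cdot\nabla\bar u,\,U\>\\
&=-\<u\cdot\nabla U,Z\>-\<(U+Z)\cdot\nabla U,\bar u\>.
\end{align*}
By Sobolev embedding, $\|u\|_{L^4}+\|\bar u\|_{L^4}\lesssim\|\xi_0\|$ and $\|\bar u\|_{L^\infty}\lesssim\|\nabla\bar\xi\|$. As $s\le\frac12$, Lemma \ref{words} also gives
\[
\|Z\|_{L^4}\lesssim\|z\|_{H^{-1/2}}\lesssim(1+h^3)\|\xi\|_*+N^{-1}\|\nabla\bar\xi\| .
\]
By \eqref{hD}, it follows that $\nu^{-1}\|\xi_0\|^2\|Z\|_{L^4}^2\lesssim F$. Therefore
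\begin{equation}\label{NLdiff}
\big|\<u\cdot\nabla\xi-\bar u\cdot\nabla\bar\xi,w\>_{H^{-1}}\big|\lesssim\|w\|\big(\sqrt{\nu F}+\|\nabla\bar\xi\|\,\|w\|_{H^{-1}}\big).
\end{equation}

\medskip
\emph{Step 4: the energy estimate.} We apply It\^o's formula to $\|w\|_{H^{-1}}^2$, and use \eqref{EG}, \eqref{NLdiff}, the bound $|\<E,w\>_{H^{-1}}|\le\|E\|_{H^{-2}}\|w\|$ and Young's inequality. The drift is at most
\[
-2(1-\eps)(\kappa+\nu)\|w\|^2+C\nu^{-1}\|\nabla\bar\xi\|^2\|w\|_{H^{-1}}^2+CF .
\]
By Poincar\'e's inequality, the first term is at most $-2\lambda\|w\|_{H^{-1}}^2$. With the same $C$, put
\[
a_t=\exp\Big(2\lambda t-C\nu^{-1}\int_0^t\|\nabla\bar\xi_r\|^2dr\Big).
\]
Then
\[
a_t\|w_t\|_{H^{-1}}^2\le\|w_0\|_{H^{-1}}^2+C\int_0^ta_rF_r\,dr+M_t,
\]
where $M$ is a continuous local martingale. By \eqref{EG}, its quadratic variation satisfies $d[M]_t\lesssim(a_t\|w_t\|_{H^{-1}}^2)\,a_tF_t\,dt$. After localization, the Burkholder--Davis--Gundy and Young inequalities give
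\[
\E\sup_{t\ge0}a_t\|w_t\|_{H^{-1}}^2\lesssim\E\|w_0\|_{H^{-1}}^2+\E\int_0^\infty e^{2\lambda t}F_t\,dt .
\]
By \eqref{barenergy}, $a_t\ge e^{2\lambda t}\exp(-C\nu^{-2}\|\xi_0\|^2)$. By Lemma \ref{words} and \eqref{norms},
\[
\|w_0\|_{H^{-1}}\lesssim N^{-1}(1+h_0)^3\|\xi_0\|_m,\qquad \|z_t\|_{H^{-1}}\lesssim N^{-1}\big((1+h_t)^3\|\xi_t\|_m+\|\bar\xi_t\|\big).
\]
Lemma \ref{apriori} and \eqref{barenergy} now yield
\begin{equation}\label{Hminus1}
\E\sup_{t\ge0}e^{2\lambda t}\|\zeta_t\|_{H^{-1}}^2\lesssim\rho^2\|\xi_0\|^2\exp\big(C\nu^{-2}\|\xi_0\|^2\big).
\end{equation}

\medskip
\emph{Step 5: interpolation.} If $|k|\le1/\rho$, then $|k|^{-2\vartheta}\le\rho^{2\vartheta-2}|k|^{-2}$. If $|k|>1/\rho$, then, since $1/\rho\le N$ and $s\le\vartheta$,
\[
|k|^{-2\vartheta}\le\rho^{2\vartheta}\min\{1,N/|k|\}^{2s}\lesssim\rho^{2\vartheta}m(k).
\]
Hence
\[
\|\zeta\|_{H^{-\vartheta}}^2\lesssim\rho^{2\vartheta}\big(\rho^{-2}\|\zeta\|_{H^{-1}}^2+\|\xi\|_m^2+\|\bar\xi\|^2\big).
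\]
Combining this with \eqref{Hminus1}, Lemma \ref{apriori} and \eqref{barenergy} proves \eqref{main}.\qed

\subsection{Proof of Theorem \ref{thm2}}

Part (i) follows from Lemma \ref{apriori}, because $\|\xi\|_{H^{-\vartheta}}\le\|\xi\|_{H^{-s}}\lesssim\|\xi\|_m$.

For (ii), note that $\|\xi_t\|\le e^{-4\pi^2\kappa t}\|\xi_0\|$. Thus $\xi_t$ satisfies \eqref{data} for all $t\ge t_0$. Also $\E V_{t_0}\le2(1+\E\psi)\|\xi_0\|^2$. The supermartingale argument of Lemma \ref{apriori}, started at the deterministic time $t_0$, gives
\begin{equation}\label{restart}
\E\int_{t_0}^\infty e^{2\lambda(t-t_0)}\cD_t\,dt\lesssim\|\xi_0\|^2 .
\end{equation}
Put $\Lambda=1+\nu/(\kappa N^2)$. Then
\[
\frac1{m(k)}\lesssim\Big(1+\frac{|k|^2}{N^2}\Big)^s\le\Lambda^s\Big(1+\frac{\kappa|k|^2}\nu\Big).
\]
Since $\lambda\le8\pi^2\nu$, this and \eqref{D} imply
\[
\lambda\|\xi\|^2\lesssim\Lambda^s\big(\nu\|\xi\|_m^2+\kappa\|\nabla\xi\|_m^2\big)\lesssim\Lambda^\vartheta\cD .
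\]
Finally, $\|\xi_t\|$ is nonincreasing, so
\[
\sup_{t\ge0}e^{2\lambda(t-t_0)}\|\xi_t\|^2\le\|\xi_0\|^2+2\lambda\int_{t_0}^\infty e^{2\lambda(t-t_0)}\|\xi_t\|^2\,dt .
\]
Taking expectations and using \eqref{restart} completes the proof.\qed

\subsection{Sharpness of the rates}

Theorem \ref{thm2}(i) cannot hold with a rate larger than $\lambda_*$ and a constant independent of $N$. Indeed, take $\xi_0=\nu\cos(2\pi x_1)$, so that $\bar\xi_t=e^{-\lambda_*t}\xi_0$. As $N\to\infty$ and $\tau\to0$, Theorem \ref{thm1} gives $\E\|\xi_t\|_{H^{-\vartheta}}^2\to e^{-2\lambda_*t}\|\xi_0\|_{H^{-\vartheta}}^2$ for every $t$.

The next result concerns the order in $N$.

\begin{proposition}\label{sharp}
Let $\kappa=0$. There are an integer $n\ge1$ and $c>0$ such that, if \eqref{par} holds with $\delta$ small enough, then $\xi_0=\nu\cos(2\pi nNx_1)$ satisfies \eqref{data} and
\[
\E\sup_{t\ge0}\|\xi_t-\bar\xi_t\|_{H^{-\vartheta}}^2\ge cN^{-2\vartheta}\|\xi_0\|^2 .
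\]
\end{proposition}

\begin{proof}
Condition \eqref{data} follows from $N\ge\delta^{-2}$. Since $\kappa=0$,
\[
\E\cD_t\lesssim(\nu N^2+\alpha\E\psi)\|\xi_0\|^2\lesssim\nu N^2\|\xi_0\|^2 .
\]
Each operator occurring in $A^\eta$ is bounded on $L^2$ by Lemma \ref{bilinear} below. So $|\partial_{\eta^k}V_0|$ is bounded by a polynomial in $|\eta|$ times $\|\xi_0\|^2$, and the stochastic integral in It\^o's formula for $V_0$ has mean zero. Then \eqref{V0} gives
\[
\E\|\xi_t\|_m^2\ge\|\xi_0\|_m^2-C\big(\delta^{1/4}+\nu N^2t\big)\|\xi_0\|^2 .
\]
As $2s\le1$, we have $\|\xi_0\|_m^2\gtrsim n^{-1}\|\xi_0\|^2$. Take $t=(\nu N^2n^{3/2})^{-1}$. Then $\|\bar\xi_t\|^2=e^{-8\pi^2\sqrt n}\|\xi_0\|^2$, and
\[
\E\|\zeta_t\|_m^2\ge\tfrac12\E\|\xi_t\|_m^2-\|\bar\xi_t\|^2\ge\big(cn^{-1}-Cn^{-3/2}-C\delta^{1/4}-e^{-8\pi^2\sqrt n}\big)\|\xi_0\|^2 .
\]
We fix $n$ large and then take $\delta$ small, so that $\E\|\zeta_t\|_m^2\ge c'\|\xi_0\|^2$ with $c'>0$. Splitting the frequencies at $aN$, where $a\ge1$, gives
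\[
\|\zeta_t\|_m^2\lesssim(aN)^{2\vartheta}\|\zeta_t\|_{H^{-\vartheta}}^2+a^{-2s}\|\xi_0\|^2 .
\]
The claim follows by choosing $a$ large.
\end{proof}

\section{Proof of Proposition \ref{drift}}

We split $\cA V_0$ into the dissipation and three errors. We then estimate iterated commutators of $A$ and the nonlinear term, and finally add the contribution of $\psi$. In this section, $T$ and $T_3$ are given by \eqref{T} with $X_k=D_k$.

\subsection{Decomposition}

By \eqref{cov},
\[
\frac12\sum_lD_l^2A=2\nu\Delta A-\sum_lL_lAL_l .
\]
The derivative in the direction $l^\perp$ commutes with $A$ and with multiplication by functions of $l\cdot x$. Moreover, the operator
\[
\cos(2\pi l\cdot x)\,A\,\cos(2\pi l\cdot x)+\sin(2\pi l\cdot x)\,A\,\sin(2\pi l\cdot x)
\]
is the Fourier multiplier with symbol $\frac12(m(k+l)+m(k-l))$. Grouping $l$ with $-l$, we see that $-\sum_lL_lAL_l$ has the symbol
\[
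8\pi^2\nu\sum_l\theta_l^2\frac{(k\cdot l^\perp)^2}{|l|^2}\big(m(k+l)+m(k-l)\big).
\]
Since $\sum_l\theta_l^2(k\cdot l^\perp)^2/|l|^2=|k|^2/2$, the symbol of $\frac12\sum_lD_l^2A$ is $-\gamma(k)$, with $\gamma$ as in \eqref{gamma}. By \eqref{comm} and the second identity in Lemma \ref{algebra},
\begin{equation}\label{decomp}
\cA V_0=-\cD_0+I_1+I_2+I_3,
\end{equation}
where
\[
I_1=\<(D_{\bm b}T_3A)\xi,\xi\>,\qquad I_2=2\kappa\<(A^\eta-A)\xi,\Delta\xi\>,\qquad I_3=-2\<A^\eta\xi,u\cdot\nabla\xi\>.
\]

\subsection{Iterated commutators}

Fix a radial $\chi\in C_c^\infty(\R^2;[0,1])$ that equals $1$ for $|z|\le1$ and vanishes for $|z|\ge2$. Put $r_j=2^{j+5}N$ and $c_j=2^{-2sj}$. Write $A=\sum_{j\ge0}A_j$, where $A_j$ has the symbol
\[
m_0(k)=m(k)\chi(k/r_0),\qquad m_j(k)=m(k)\big(\chi(k/r_j)-\chi(k/r_{j-1})\big)\quad(j\ge1).
\]
Let $Q_0=P_{4r_0}$. For $j\ge1$, let $Q_j$ be the projection onto $r_j/4\le|k|\le4r_j$. We have $m\simeq c_j$ on the frequencies of $Q_j$, so
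\begin{equation}\label{LP}
N^{-2}\|\nabla Q_0f\|^2+\sum_{j\ge1}c_j\|Q_jf\|^2\lesssim\|f\|_*^2,\qquad \sum_{j\ge0}c_j\|\nabla Q_jf\|^2\lesssim\|\nabla f\|_m^2 .
\end{equation}

Consider a word $D_{v_1}\cdots D_{v_n}$ of length $n\le4$ and size $\sigma$, and put
\[
B=D_{v_1}\cdots D_{v_n}A,\qquad B_j=D_{v_1}\cdots D_{v_n}A_j .
\]
The factors $L_{v_i}$ move frequencies by at most $4N$ in total. Hence $B_j=Q_jB_jQ_j$ for all $j$. More precisely, for $j\ge1$ the operator $B_j$ depends only on, and produces only, frequencies in the annulus
\begin{equation}\label{annulus}
0.4\,r_j\le|k|\le2.1\,r_j .
\end{equation}

\begin{lemma}\label{bilinear}
{\rm(a)} For $j\ge1$ we have $B_jf(x)=\int_{\R^2}B_j(x,z)f(x-z)\,dz$, where for all integers $a,d,p\ge0$,
\begin{equation}\label{kernel}
|\nabla_x^a\nabla_z^dB_j(x,z)|\lesssim_{a,d,p}\sigma c_j\,N^a\,r_j^{2+d}\,(1+r_j|z|)^{-p}.
\end{equation}
In particular, $\|B_jf\|\lesssim\sigma c_j\|Q_jf\|$.

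{\rm(b)} $\|\nabla B_0f\|\lesssim\sigma\|\nabla Q_0f\|$.

{\rm(c)} If $n\ge1$, then $|\<Bf,f\>|\lesssim\sigma\|f\|_*^2$ and $|\<Bf,\Delta f\>|\lesssim\sigma\|\nabla f\|_m^2$.
\end{lemma}

\begin{proof}
(a) The symbol $m_j$ is smooth on $\R^2$, is supported in $|k|\le2r_j$, and satisfies $|\nabla^dm_j|\lesssim_dc_jr_j^{-d}$. So its inverse Fourier transform on $\R^2$ satisfies \eqref{kernel}, which settles the case $n=0$.

Suppose that an operator has a kernel $B_j(x,z)$ as in (a), and let $v$ be smooth and divergence free. Integrating by parts in $z$ shows that $D_vB_j$ has the kernel
\begin{equation}\label{Dkernel}
v(x)\cdot\nabla_xB_j(x,z)+\big(v(x)-v(x-z)\big)\cdot\nabla_zB_j(x,z).
\end{equation}
If $v\in\cV_N$, then $|\nabla^av|\lesssim N^a\|v\|_{L^\infty}$. Since $N\le r_j$, we also have
\[
\big|\nabla_x^a\nabla_z^d\big(v(x)-v(x-z)\big)\big|\lesssim N\|v\|_{L^\infty}\,N^a\,r_j^{d-1}(1+r_j|z|).
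\]
By the Leibniz rule, \eqref{Dkernel} satisfies \eqref{kernel} with $\sigma$ replaced by $\sigma N\|v\|_{L^\infty}$. Induction on $n$ proves \eqref{kernel}. The $L^2$ bound follows from Young's inequality.

(b) This is clear for $n=0$, so let $n\ge1$. Since $0\le1-m_0(k)\lesssim|k|^2/N^2$, we can write $A_0=I+\dv H\nabla$, where $H$ is a Fourier multiplier of norm $O(N^{-2})$. As $D_vI=0$, the number $\<B_0f,f'\>=\<B_0Q_0f,Q_0f'\>$ is a sum of $2^n$ terms of the form
\[
\pm\big\<H\nabla L_{v_{i_1}}\cdots L_{v_{i_p}}Q_0f,\ \nabla L_{v_{i_{p+1}}}\cdots L_{v_{i_n}}Q_0f'\big\>.
\]
On functions with frequencies $O(N)$ we have $\|\nabla L_vf\|\lesssim N\|v\|_{L^\infty}\|\nabla f\|$. Therefore
\begin{equation}\label{low}
|\<B_0f,f'\>|\lesssim\sigma N^{-2}\|\nabla Q_0f\|\,\|\nabla Q_0f'\| .
\end{equation}
Taking $f'=\Delta B_0f$ gives (b).

(c) Use \eqref{low} for $j=0$ and part (a) for $j\ge1$, with $f'=f$ or $f'=\Delta f$. Then sum over $j$ by means of \eqref{LP}.
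\end{proof}

\subsection{The nonlinear term}

\begin{lemma}\label{nonlinear}
Let $B$ be as above, with $0\le n\le3$. For smooth $\xi$ of zero mean and $u=K*\xi$,
\[
|\<B\xi,u\cdot\nabla\xi\>|\lesssim\sigma\Big(N\sqrt{\log N}\,\|\xi\|\,\|\xi\|_*+\min\big\{\|\xi\|_{L^\infty}\|\xi\|_*,\ \|\xi\|\,\|\nabla\xi\|_m\big\}\Big)\|\xi\|_* .
\]
In particular, if $\xi$ satisfies \eqref{data}, then $|\<B\xi,u\cdot\nabla\xi\>|\lesssim\sigma\delta\,\cD_0$.
\end{lemma}

\begin{proof}
The field $Pu$ belongs to $\cV_N$. By \eqref{comm}, Lemma \ref{bilinear}(c) for a word of length $n+1$, and \eqref{usplit},
\[
|\<B\xi,Pu\cdot\nabla\xi\>|=\tfrac12|\<(D_{Pu}B)\xi,\xi\>|\lesssim\sigma N\sqrt{\log N}\,\|\xi\|\,\|\xi\|_*^2 .
\]
It remains to bound $\sum_j\<B_j\xi,u'\cdot\nabla\xi\>$, where $u'=(I-P)u$. For $j=0$ we integrate by parts and use Lemma \ref{bilinear}(b), \eqref{LP} and \eqref{usplit}:
\[
|\<B_0\xi,u'\cdot\nabla\xi\>|\le\|\nabla B_0\xi\|_{L^\infty}\|u'\|\,\|\xi\|\lesssim N\|\nabla B_0\xi\|\,\|u'\|\,\|\xi\|\lesssim\sigma N\|\xi\|\,\|\xi\|_*^2 .
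\]

Now let $j\ge1$. Write $u'=u_j+u_j'$, where $u_j$ contains the frequencies $N<|k|\le r_j/10$ and $u'_j$ the frequencies $|k|>r_j/10$. Put
\[
\Theta_j=\min\{\|\xi\|_{L^\infty},\,r_j\|\xi\|\},\qquad a_j^2=\sum_{|k|>N}\min\{1,r_j/|k|\}^2\,|\hat\xi_k|^2 .
\]
Then
\begin{equation}\label{aj}
N\|u_j\|+\|\nabla u_j\|+r_j\|u_j'\|\lesssim a_j .
\end{equation}

For the part $u_j'$, we integrate by parts and place the $L^\infty$ norm either on $\xi$ or on $\nabla B_j\xi$. By Lemma \ref{bilinear}(a) and \eqref{aj},
\[
|\<B_j\xi,u_j'\cdot\nabla\xi\>|=|\<\nabla B_j\xi,\xi u_j'\>|\lesssim\Theta_j\|\nabla B_j\xi\|\,\|u_j'\|\lesssim\sigma c_j\Theta_j\|Q_j\xi\|\,a_j .
\]

For the part $u_j$, fix a smooth radial function $\tilde\chi$ with values in $[0,1]$, equal to $1$ for $0.3\le|z|\le2.2$ and supported in $\frac14\le|z|\le4$. Let $\xi_j$ have the Fourier coefficients $\tilde\chi(k/r_j)\hat\xi_k$. Then $\|\xi_j\|_{L^\infty}\lesssim\Theta_j$ and $\|\xi_j\|\le\|Q_j\xi\|$. By \eqref{annulus} and \eqref{comm},
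\[
\<B_j\xi,u_j\cdot\nabla\xi\>=\<B_j\xi_j,u_j\cdot\nabla\xi_j\>=-\tfrac12\<(D_{u_j}B_j)\xi_j,\xi_j\>.
\]
We insert the kernel \eqref{Dkernel} with $v=u_j$, and estimate one factor $\xi_j$ in $L^\infty$. Since $\|u_j-u_j(\cdot-z)\|\le|z|\,\|\nabla u_j\|$, the bounds \eqref{kernel} and \eqref{aj} give
\begin{align*}
|\<B_j\xi,u_j\cdot\nabla\xi\>|&\lesssim\Theta_j\|Q_j\xi\|\int_{\R^2}\Big(\|u_j\|\sup_x|\nabla_xB_j|+|z|\,\|\nabla u_j\|\sup_x|\nabla_zB_j|\Big)dz\\
&\lesssim\sigma c_j\Theta_j\|Q_j\xi\|\,a_j .
\end{align*}

We now sum over $j$. Because $0<s<1$, summing two geometric series gives, for $|k|>N$,
\[
\sum_{j\ge1}c_j\min\{1,r_j/|k|\}^2\lesssim(N/|k|)^{2s}\lesssim m(k).
\]
Hence $\sum_{j\ge1}c_ja_j^2\lesssim\|\xi\|_*^2$. By \eqref{LP},
\[
\sum_{j\ge1}c_j\Theta_j^2\|Q_j\xi\|^2\lesssim\min\big\{\|\xi\|_{L^\infty}^2\|\xi\|_*^2,\ \|\xi\|^2\|\nabla\xi\|_m^2\big\}.
\]
The Cauchy--Schwarz inequality proves the first claim.

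Under \eqref{data} we have $N\sqrt{\log N}\,\|\xi\|\le\delta\nu N^2$. In addition, either $\|\xi\|_{L^\infty}\le\delta\nu N^2$ or $\|\xi\|\le\delta N\sqrt{\kappa\nu}$. In both cases the second claim follows from \eqref{D}.
\end{proof}

\subsection{Proof of Proposition \ref{drift}}

By \eqref{sizes}, Lemma \ref{bilinear}(c) and \eqref{hp},
\[
\big|V_0-\|\xi\|_m^2\big|\lesssim(h+h^3)\|\xi\|_*^2\lesssim\delta^{1/4}(1+\psi)\|\xi\|_m^2 .
\]
For the errors in \eqref{decomp}, we use in addition \eqref{D}, \eqref{hD} and Lemma \ref{nonlinear}:
\begin{align*}
|I_1|&\lesssim\alpha h^4\|\xi\|_*^2\lesssim\frac{\alpha\bar h^4}{\nu N^2}\,\cD=\tau\cD,\\
|I_2|&\lesssim\kappa(h+h^3)\|\nabla\xi\|_m^2\lesssim\delta^{1/4}(1+\psi)\cD_0\le\delta^{1/4}\cD,\\
|I_3|&\lesssim\delta(1+h^3)\cD_0\lesssim\delta(1+\psi)\cD_0\le\delta\cD .
\end{align*}
This proves \eqref{V0}.

For the second part of $V$, identity \eqref{comm} gives
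\[
\cA\big(\psi\|\xi\|_m^2\big)=(\cL\psi)\|\xi\|_m^2+\psi\Big(\<(D_{\bm b}A)\xi,\xi\>-2\<A\xi,u\cdot\nabla\xi\>-2\kappa\|\nabla\xi\|_m^2\Big).
\]
By Lemma \ref{bilinear}(c), $|\<(D_{\bm b}A)\xi,\xi\>|\le C\alpha h\|\xi\|_m^2$. By \eqref{hJ}, for small $\delta$,
\[
Ch\le C'\big(q\sqrt{\log J}+\bar h\big)\le\tfrac12\log J+1 .
\]
Together with Lemmas \ref{tail} and \ref{nonlinear}, this yields
\[
\cA\big(\psi\|\xi\|_m^2\big)\le\alpha\psi\big(2-\tfrac12\log J\big)\|\xi\|_m^2-2\kappa\psi\|\nabla\xi\|_m^2+C\delta\cD .
\]
For all $J\ge1$ we have $J(3-\frac12\log J)\le\frac12e^5<100$. By the definition of $\psi$, it follows that
\[
\alpha\psi\big(2-\tfrac12\log J\big)\le\eps\nu-\alpha\psi .
\]
Adding the estimate for $\cA V_0$, we obtain
\[
\cA V\le-\cD+\eps\nu\|\xi\|_m^2+C\delta^{1/4}\cD .
\]
By \eqref{D}, $\nu\|\xi\|_m^2\le\cD$. Choosing $\delta$ so that $C\delta^{1/4}\le\eps$ gives \eqref{AV}.\qed

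\end{document}
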